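\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

\title{Products of two polynomial values in matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S50. Secondary 15A23, 15A24, 16R99.}

\begin{document}

\begin{abstract}
Let $F$ be an algebraically closed field of characteristic zero, and let $f$ and $g$ be nonconstant noncommutative polynomials over $F$.
We show that every matrix in $M_n(F)$ is the product of a value of $f$ and a value of $g$, as soon as $n$ exceeds a bound that depends only on the degrees.
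This solves the multiplicative Waring problem for polynomials on large matrix algebras, with the smallest possible number of factors.
In arbitrary characteristic, the conclusion holds for all invertible matrices, and it holds for all matrices if $f$ and $g$ have zero constant term.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field.
Unless stated otherwise, a polynomial is an element $f$ of a free algebra $F\langle x_1,\ldots,x_m\rangle$, and a \emph{value} of $f$ is a matrix $f(X)$ with $X\in M_n(F)^m$.
Given two nontrivial group words, Larsen, Shalev and Tiep \cite{LST11} showed that every element of a sufficiently large finite nonabelian simple group is a value of the first word times a value of the second.
The \emph{multiplicative Waring problem} for matrix algebras asks for the counterpart of this theorem: for large $n$, is every matrix in $M_n(F)$ a product of values of given nonconstant polynomials, and how many factors are needed?
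We show that in characteristic zero two factors always suffice.

For the commutator $[x_1,x_2]$ this goes back to Wu \cite{Wu89} and Botha \cite{Bot97}, and Bre\v sar, Gardella and Thiel \cite{BGT25} extended their result to matrices over division rings with infinite center.
The problem for general polynomials was taken up by Bre\v sar and Vol\v ci\v c \cite{BV25}, following work on its additive version in \cite{Bre20, BS23}; see \cite{BM26} for a survey.
They proved that, in characteristic zero and for large $n$, every \emph{nonscalar invertible} matrix has the form $f(X)g(Y)$.
To our knowledge, the remaining matrices have so far been reached only with more factors or under additional assumptions on the polynomials.
For multilinear polynomials much more is predicted by the L'vov--Kaplansky conjecture (see \cite{KBMRY20, ALK26}), but nothing similar holds for general ones.

Scalar and singular matrices present different difficulties.
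To write the identity as $f(X)g(Y)$, one has to match all $n$ eigenvalues of $f(X)$ with those of $g(Y)^{-1}$.
Both spectra may be confined to unknown proper subvarieties, and for rational functions these can be disjoint; see Remark~\ref{rmk:Rational}.
To factor all singular matrices, one needs values with large kernels, although a polynomial such as $1-[x_1,x_2]$ has no matrix zero in characteristic zero.

Our argument has a parallel in a device from the proof of \cite[Proposition~4.7]{BGT25}.
If one of two triangular factors ends in a zero diagonal entry, then the last diagonal entry of the other factor can be changed at will.
In \cite{BGT25} this freedom absorbs the trace condition on a commutator.
We use a similar freedom to absorb the unknown conditions on the spectrum of a polynomial value.
For a singular matrix, the kernel turns out to free the whole spectrum of one factor.
For a scalar matrix there is no zero to work with, so we create zeros at infinity, solve the degenerate problem there, and return by a dimension count.

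\medskip

The results are arranged as follows.
Section~\ref{sec:Spectra} constructs three families of diagonal values.
In Section~\ref{sec:Invertible} we combine them to handle scalar matrices, which leads to the next statement; see Theorem~\ref{thm:Invertible}.

\begin{thmIntro}
Let $f$ and $g$ be nonconstant polynomials of degree at most $d$, and let $n\geq 5(32d^2)^4$.
Then every matrix in $\GL_n(F)$ is the product of a value of $f$ and a value of $g$.
\end{thmIntro}

Section~\ref{sec:Singular} deals with singular matrices.
It reduces the whole problem to the existence of a single value of small relative rank for each polynomial.
The following is a special case of Theorem~\ref{thm:Reduction}.

\begin{thmIntro}
\label{thmB}
Let $f$ and $g$ be nonconstant polynomials of degree at most $d$, each with a zero in $F^m$ (for example, with zero constant term), and let $n\geq 5(32d^2)^4$.
Then every matrix in $M_n(F)$ is the product of a value of $f$ and a value of $g$.
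\end{thmIntro}

These two theorems hold in every characteristic.
In Section~\ref{sec:General} we drop the assumption on zeros and obtain our main result, Theorem~\ref{thm:Main}.

\begin{thmIntro}
For every $d\geq 1$ there is a number $N$ with the following property.
Let the characteristic of $F$ be zero or larger than $N$, let $f$ and $g$ be nonconstant polynomials of degree at most $d$, and let $n\geq N$.
Then
\[
M_n(F)=\big\{f(X)g(Y) : X,Y\in M_n(F)^m\big\}.
\]
\end{thmIntro}

The additional ingredient is the characteristic zero case of Makar-Limanov's conjecture on values of small rank, which is the subject of the recent preprint \cite{YSY26} by Yan, Shen and Yang.
We claim no novelty for that ingredient, but we include a proof so that the paper is self-contained.
One factor is not enough, and neither the lower bound on $n$ nor the assumption that $F$ is algebraically closed can be omitted; see Example~\ref{exa:Sharp}.

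\section{Values with distinct eigenvalues}
\label{sec:Spectra}

In this section, we show that all but boundedly many eigenvalues of a value can be chosen generically (Lemma~\ref{lma:Free}), and that one eigenvalue can be controlled while the others tend to infinity (Lemmas~\ref{lma:Border} and~\ref{lma:Zero}).

For the rest of the paper we fix $d\geq 1$ and set
\[
q=32d^2.
\]
The letters $f$ and $g$ denote nonconstant polynomials of degree at most $d$.
The values of $f$, of all sizes, are closed under similarity and under direct sums.
In particular, if a value has pairwise distinct eigenvalues $\mu_1,\ldots,\mu_n$, then $\diag(\mu_1,\ldots,\mu_n)$ is a value.

Varieties are quasi-affine over $F$.
We often use Krull's theorem: in an irreducible variety, every irreducible component of the common zero set of $r$ regular functions has codimension at most $r$.

In characteristic zero, the first lemma is due to Bre\v sar and Vol\v ci\v c \cite{BV25}.
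The passage through generic matrices of prime size is a known argument; see \cite{BS23, BV25}.

\begin{lma}
\label{lma:Distinct}
Let $n\geq q$, and let $\Lambda\subseteq F$ be finite.
Then the tuples $X\in M_n(F)^m$ for which $f(X)$ has $n$ distinct eigenvalues, none of them in $\Lambda$, form a dense open set.
\end{lma}
\begin{proof}
The conditions are open, and we may replace $f$ by $f-\beta$ for $\beta\in\Lambda$.
It therefore suffices to find one value of size $n$ with distinct nonzero eigenvalues.

We first do this for the top homogeneous part $h$ of $f$, say of degree $e$.
Let $\ell>d$ be a prime different from the characteristic.
Choose a monomial $x_{i_1}\cdots x_{i_e}$ occurring in $h$, and let $X_i\in M_\ell(F)$ be the sum of the matrix units $E_{j,j+1}$ with $i_j=i$.
Then $h(X)$ is a nonzero multiple of $E_{1,e+1}$.
Hence the evaluation of $h$ at generic matrices is a noncentral element of the generic division algebra of degree~$\ell$; see \cite[Section~3.2]{Row80}.
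It generates a separable field extension of degree $\ell$ of the center, so its characteristic polynomial has nonzero discriminant and nonzero constant term.
Specializing, we get a value of $h$ of size $\ell$ with distinct nonzero eigenvalues.

Each of the intervals $(d,2d]$, $(2d,4d]$ and $(4d,8d]$ contains a prime.
Two of these three primes differ from the characteristic, and their product is at most $q$.
Thus $n$ is a sum of copies of these two primes.
Since $h$ is homogeneous, we can rescale the corresponding values to have disjoint spectra.
Their direct sum is a value $h(X)$ of size $n$ with distinct nonzero eigenvalues.

Finally, the expression
\begin{equation}
\label{eq:Family}
f_s(X)=s^e f(s^{-1}X)
\end{equation}
is polynomial in $s$ and equals $h(X)$ at $s=0$.
So it has distinct nonzero eigenvalues for some $s\neq 0$, and then so does $f(s^{-1}X)$.
\end{proof}

The dimension count in the next proof is that of Rowen and Vishne \cite{RV25}.

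\begin{lma}
\label{lma:Free}
Let $k\geq 1$ and $n\geq k+q$.
Then there is an irreducible variety $U$ with nowhere vanishing regular functions $\mu_1,\ldots,\mu_n$ such that:
\begin{enumerate}
\item at every point of $U$, the matrix $\diag(\mu_1,\ldots,\mu_n)$ is a value of $f$;
\item the map $(\mu_1,\ldots,\mu_k)\colon U\to F^k$ is dominant, and its fibers have dimension at most $\dim U-k$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\Sigma_r$ be the Zariski closure of the set of characteristic polynomials, in the variable $T$, of the values of $f-f(0)$ of size $r$.
It is irreducible.
Bordering a tuple by a zero row and a zero column gives $T\cdot\Sigma_r\subseteq\Sigma_{r+1}$.
For $r\geq q$ this inclusion is proper, because $f-f(0)$ has an invertible value of size $r+1$.
Hence $\dim\Sigma_n\geq n-q\geq k$.

By Lemma~\ref{lma:Distinct}, the characteristic polynomials of those values of $f$ that have $n$ distinct nonzero eigenvalues thus form a constructible set of dimension at least $k$.
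The same is true of the set of their ordered spectra in $F^n$, which therefore contains an irreducible locally closed set $U$ of dimension at least $k$.
After renumbering, the first $k$ coordinates are algebraically independent on $U$.
The bound on the fibers holds after shrinking $U$.
\end{proof}

We now apply the same bordering to the top homogeneous part.

\begin{lma}
\label{lma:Border}
Let $n\geq q$.
Then there is an irreducible variety $V$ with regular functions $\sigma,u$ and nowhere vanishing regular functions $b_1,\ldots,b_n$ such that:
\begin{enumerate}
\item at every point with $\sigma\neq 0$, the matrix $\sigma^{-1}\diag(u,b_1,\ldots,b_n)$ is a value of $f$;
\item the set $\{\sigma=u=0\}$ is nonempty and has codimension at least two.
\end{enumerate}
\end{lma}
\begin{proof}
Let $h$, $e$ and $f_s$ be as in \eqref{eq:Family}, and put $D=1+m(n+1)^2$.
Consider the variety of all $(s,X,u,b_1,\ldots,b_n)$ such that $X\in M_{n+1}(F)^m$, the scalars $u,b_1,\ldots,b_n$ are distinct and are the eigenvalues of $f_s(X)$, and all $b_i$ are nonzero.
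It is cut out by $n+1$ equations in an open subset of $F^{D+n+1}$, so its components have dimension at least $D$.

Choose $X_0\in M_n(F)^m$ such that $h(X_0)$ has distinct nonzero eigenvalues.
As $h(X_0\oplus 0)=h(X_0)\oplus 0$, our variety has a point with $s=u=0$.
Let $V$ be a component through this point, and set $\sigma=s^e$.
Then (1) holds by \eqref{eq:Family}.
The projection to $(s,X)$ has finite fibers, and it maps $\{\sigma=u=0\}$ into the set given by $s=0$ and $\det h(X)=0$.
That set has dimension $D-2$ by Lemma~\ref{lma:Distinct}, which proves (2).
\end{proof}

\begin{lma}
\label{lma:Zero}
There is an irreducible variety $Z$ with a regular function $z$ and nowhere vanishing regular functions $y_1,\ldots,y_q$ such that:
\begin{enumerate}
\item at every point of $Z$, the matrix $\diag(z,y_1,\ldots,y_q)$ is a value of $f$ with distinct eigenvalues;
\item the set $Z_0=\{z=0\}$ is nonempty, irreducible and of codimension one;
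\item none of the functions $y_i$ is constant on $Z_0$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $V$ be the variety constructed in the proof of Lemma~\ref{lma:Border} for $n=q$, and let $V_0$ be a component of $\{u=0\}$ that meets $\{\sigma=0\}$.
By Krull's theorem and Lemma~\ref{lma:Border}(2), the set $V_0$ has codimension exactly one, and $\sigma$ does not vanish identically on it.
Hence $\sigma/b_i$ takes both zero and nonzero values on $V_0$.
Remove from $V$ the set $\{\sigma=0\}$ and the other components of $\{u=0\}$, and call the result~$Z$.
The functions $z=u/\sigma$ and $y_i=b_i/\sigma$ have the required properties.
\end{proof}

\section{Invertible matrices}
\label{sec:Invertible}

Here we construct mutually inverse values of $f$ and $g$ in every large size (Proposition~\ref{prp:Identity}), and we deduce that all invertible matrices are products of two values; see Theorem~\ref{thm:Invertible}.

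For a tuple $a$ of nonzero scalars, we write $a^{-1}$ for the tuple of their inverses.
The next lemma matches all eigenvalues of a value of $f$ with inverses of eigenvalues of a value of $g$.
Some eigenvalues of the latter remain unmatched: $k$ of them move freely near zero, and $l$ of them are near infinity.
The point is that $k$ may be arbitrarily large compared with $l$.

\begin{lma}
\label{lma:Half}
Let $j,k,l$ be integers with $k\geq 1$, $j\geq q^2$ and $l\geq jq$.
Then there is an irreducible variety $W$ with a regular function $\sigma$ and tuples of regular functions
\[
z=(z_1,\ldots,z_k),\quad w=(w_1,\ldots,w_l),\quad a=(a_1,\ldots,a_{kq+j})
\]
such that:
\begin{enumerate}
\item the $a_i$ vanish nowhere, and each $w_i$ has the same zeros as $\sigma$;
\item the set $\{\sigma=0,\ z=0\}$ is nonempty and has codimension at least $k+1$;
\item at every point with $\sigma\neq 0$, the matrix $\diag(a)$ is a value of $f$, and the matrix $\diag(z,a^{-1},w^{-1})$ is a value of $g$.
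\end{enumerate}
\end{lma}
\begin{proof}
Write $j=j_1+\ldots+j_q$ and $l=l_1+\ldots+l_j$ with all summands at least $q$.
Let $\Omega$ be the product of the following irreducible varieties.
\begin{itemize}
\item
We take $k$ copies of the variety $Z$ from Lemma~\ref{lma:Zero} for $g$.
The functions on the $i$-th copy are denoted by $z_i,y_{i1},\ldots,y_{iq}$.
\item
For $t=1,\ldots,q$, we take the variety $U_t$ from Lemma~\ref{lma:Free} for $f$, with $n=k+j_t$.
Its first $k$ functions are denoted by $\mu_{1t},\ldots,\mu_{kt}$.
The remaining functions on $U_1,\ldots,U_q$ are listed together as $p_1,\ldots,p_j$.
\item
For $\nu=1,\ldots,j$, we take the variety $V_\nu$ from Lemma~\ref{lma:Border} for $g$, with $n=l_\nu$.
Its functions are denoted by $\sigma_\nu,u_\nu,b_{\nu 1},\ldots,b_{\nu l_\nu}$.
\end{itemize}
Set $\sigma=\sigma_1$, and consider on $\Omega$ the $kq+2j-1$ equations
\begin{equation}
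\label{eq:Matching}
\mu_{it}y_{it}=1,\qquad p_\nu u_\nu=\sigma_\nu,\qquad \sigma_1=\sigma_2=\ldots=\sigma_j.
\end{equation}

Let $S$ be the set of solutions with $\sigma=0$ and $z=0$.
At such a solution the middle equations just say that $u_\nu=0$, and they place no condition on $p_\nu$.
Therefore
\[
S=P\times\prod_{\nu=1}^j\{\sigma_\nu=u_\nu=0\},
\]
where $P\subseteq Z_0^k\times U_1\times\ldots\times U_q$ is given by the equations $\mu_{it}y_{it}=1$.

For each $t$, the map $(y_{1t}^{-1},\ldots,y_{kt}^{-1})\colon Z_0^k\to F^k$ is dominant, since its coordinates are nonconstant functions on different factors.
So it sends a dense open subset of $Z_0^k$ into the image of $(\mu_{1t},\ldots,\mu_{kt})\colon U_t\to F^k$.
These $q$ open subsets intersect, which shows that $P$ is nonempty.
The fibers of $P\to Z_0^k$ have dimension at most $\sum_t(\dim U_t-k)$, and $\dim Z_0^k=\dim Z^k-k$.
Thus $S$ is nonempty, and
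\[
\dim S\leq\dim\Omega-k-kq-2j.
\]

Let $W$ be a component of the solution set of \eqref{eq:Matching} that meets $S$.
Krull's theorem gives $\dim W\geq\dim\Omega-(kq+2j-1)$, and (2) follows.
Let $a$ consist of all $\mu_{it}$ and all $p_\nu$, and let $w$ consist of all $\sigma/b_{\nu i}$.
Then (1) is clear.
The matrix $\diag(a)$ is, up to order, the direct sum of the values of $f$ provided by the $U_t$.
Where $\sigma\neq 0$, we have $y_{it}=\mu_{it}^{-1}$ and $u_\nu/\sigma=p_\nu^{-1}$.
Hence $\diag(z,a^{-1},w^{-1})$ is, up to order, the direct sum of the values of $g$ provided by the copies of $Z$ and by the $V_\nu$.
\end{proof}

We now join two copies of this construction, with the roles of $f$ and $g$ exchanged.
The eigenvalues near zero in each copy are matched with the eigenvalues near infinity in the other.

\begin{prp}
\label{prp:Identity}
Let $n\geq 5q^4$.
Then there are $X,Y\in M_n(F)^m$ with $f(X)g(Y)=1_n$.
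\end{prp}
\begin{proof}
Set $j'=q^2$, and choose $j$ with $q^2\leq j\leq q^2+q$ such that $q+1$ divides $n-j-j'$.
Since $(j+j')(q^2+q+1)\leq 5q^4\leq n$, the quotient is at least $(j+j')q$.
We can thus write
\[
n=(k+l)(q+1)+j+j' \quad\text{with}\quad l\geq jq \quad\text{and}\quad k\geq j'q.
\]
Apply Lemma~\ref{lma:Half} to $(f,g)$ and $(j,k,l)$ to get $W,\sigma,z,w,a$.
Apply it to $(g,f)$ and $(j',l,k)$ to get $W',\sigma',z',w',a'$.
The tuples $z$ and $w'$ have length $k$, and the tuples $z'$ and $w$ have length $l$.
On $W\times W'$ we impose the $k+l$ equations
\[
z=w',\qquad z'=w.
\]

The solutions with $\sigma=\sigma'=0$ form the set $\{\sigma=0,\ z=0\}\times\{\sigma'=0,\ z'=0\}$, which is nonempty and has codimension at least $k+l+2$.
Let $W''$ be a component of the whole solution set that meets it.
Then $W''$ has codimension at most $k+l$, so $\sigma$ and $\sigma'$ cut out a nonempty subset of codimension at least two in $W''$.
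By Krull's theorem, neither function vanishes identically on $W''$.
Hence $W''$ has a point where both are nonzero.

At this point, Lemma~\ref{lma:Half}(3) shows that
\[
\diag\big(a,\ w,\ (a')^{-1},\ (w')^{-1}\big)
\quad\text{and}\quad
\diag\big(a^{-1},\ w^{-1},\ a',\ w'\big)
\]
are values of $f$ and of $g$, respectively.
They are mutually inverse, and their size is $(kq+j)+l+(lq+j')+k=n$.
\end{proof}

For nonscalar matrices we argue as in \cite{BV25}, using Sourour's theorem \cite[Theorem~1]{Sou86}.
It states that if $A\in\GL_n(F)$ is not scalar and $\prod_{i=1}^n\beta_i\gamma_i=\det A$, then $A=BC$ for matrices $B$ and $C$ with eigenvalues $\beta_1,\ldots,\beta_n$ and $\gamma_1,\ldots,\gamma_n$, respectively.

\begin{thm}
\label{thm:Invertible}
Let $n\geq 5q^4$.
Then every $A\in\GL_n(F)$ is the product of a value of $f$ and a value of $g$.
\end{thm}
\begin{proof}
If $A=\lambda 1_n$, apply Proposition~\ref{prp:Identity} to $f$ and $\lambda^{-1}g$.

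Assume that $A$ is not scalar.
By Lemmas~\ref{lma:Distinct} and~\ref{lma:Zero}, the polynomial $f$ has both invertible and singular values of size $n$, so $X\mapsto\det f(X)$ is not constant.
It follows that all but finitely many elements of $F$ are determinants of values of $f$ with distinct eigenvalues.
The same holds for $g$.
We can therefore choose values $B_0$ of $f$ and $C_0$ of $g$, each with distinct eigenvalues, such that $\det B_0\det C_0=\det A$.
Sourour's theorem gives $A=BC$ with $B$ similar to $B_0$ and $C$ similar to $C_0$.
\end{proof}

\begin{rmk}
\label{rmk:Rational}
Proposition~\ref{prp:Identity} is special to polynomials.
In characteristic zero, consider $[x_1,x_2]$ and the rational function $(1+[x_1,x_2])^{-1}$.
For large $n$, the argument with Sourour's theorem still gives all nonscalar invertible matrices as products of their values.
The identity is not such a product, since a matrix cannot have both trace $0$ and trace $n$.
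\end{rmk}

\section{Singular matrices}
\label{sec:Singular}

In this section, we factor a singular matrix into two matrices from prescribed similarity classes (Propositions~\ref{prp:LargeRank} and~\ref{prp:SmallRank}), and we apply this to polynomial values; see Theorem~\ref{thm:Reduction}.
Sourour and Tang \cite{ST92} showed how to prescribe the eigenvalues of the factors.
This is not enough here, since we have no control over the Jordan form of a value of small rank.

A \emph{rank factorization} of a matrix $C\in M_n(F)$ of rank $\rho$ is an expression $C=PQ$ with $P\in M_{n,\rho}(F)$ injective and $Q\in M_{\rho,n}(F)$ surjective.
We start with two known facts.
The first is a case of a theorem of Flanders \cite{Fla51}, and the second is a form of the pole assignment theorem \cite{Won67}.

\begin{lma}
\label{lma:Flanders}
If $C=PQ$ is a rank factorization, then the similarity class of $C$ is determined by $n$ and the similarity class of $QP$.
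For $\lambda\neq 0$, the $\lambda$-eigenspaces of $C$ and $QP$ have the same dimension, and $\dim\ker QP=\dim(\ker C\cap\im C)$.
\end{lma}
\begin{proof}
For $\lambda\neq 0$, the map $Q$ takes $\ker(C-\lambda)^i$ isomorphically onto $\ker(QP-\lambda)^i$.
Further, $C^{i+1}=P(QP)^iQ$ has the same rank as $(QP)^i$.
These data determine the Jordan form of $C$.
Finally, $P$ takes $\ker QP$ isomorphically onto $\ker C\cap\im C$.
\end{proof}

\begin{lma}
\label{lma:Poles}
Let $L$ be a proper subspace of $F^n$, and let $G\colon L\to F^n$ be a linear map with no eigenvector in $L$.
Then $G$ extends to an endomorphism of $F^n$ with any prescribed monic characteristic polynomial of degree $n$.
\end{lma}
\begin{proof}
If $\dim L\leq n-2$, pick $v\notin L$.
The vectors $\lambda v+(\lambda-G)u$, with $\lambda\in F$ and $u\in L$, form a constructible set of dimension less than $n$.
Choosing $Gv$ outside this set extends $G$ to $L+Fv$ without creating an eigenvector.
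We may therefore assume that $L$ is the kernel of a nonzero functional $\varphi$.

Extend $G$ to $F^n$ in any way.
The other extensions are $G+v\varphi$ with $v\in F^n$, and
\[
\det(T-G-v\varphi)=\det(T-G)-\varphi\big(\operatorname{adj}(T-G)v\big).
\]
If the last term vanishes, then expanding $(T-G)^{-1}$ in powers of $T^{-1}$ gives $G^iv\in L$ for all $i\geq 0$.
As $L$ contains no eigenvector, this forces $v=0$.
Thus the last term defines an injective, hence bijective, linear map from $F^n$ to the polynomials in $T$ of degree less than $n$.
\end{proof}

The next result shows that a kernel in one factor frees all eigenvalues of the other.

\begin{prp}
\label{prp:LargeRank}
Let $A,C\in M_n(F)$ both have rank $n-r$, where $0<r<n$.
Assume that all eigenspaces of $C$ have dimension at most $r$, and that $\ker C\not\subseteq\im C$.
Let $B\in M_n(F)$ have $n$ distinct nonzero eigenvalues.
Then $A=B'C'$ with $B'$ similar to $B$ and $C'$ similar to $C$.
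\end{prp}
\begin{proof}
Put $\rho=n-r$.
After a change of basis we have
\[
A=\begin{pmatrix} A_1 & 0\\ A_2 & 0\end{pmatrix}
\]
with $A_1\in M_\rho(F)$ upper triangular.
Take a rank factorization $C=PQ$.
By Lemma~\ref{lma:Flanders}, the eigenspaces of $QP$ have dimension at most $r$, and its kernel has dimension less than $r$.
So $QP$ is similar to a direct sum $M$ of at most $r$ companion matrices, which we write with ones on the subdiagonal.

For $\lambda\in F$, put $\kappa(\lambda)=\dim\ker(M-\lambda A_1)$.
The matrix $M-\lambda A_1$ vanishes below the subdiagonal, and at least $\rho-r$ of its subdiagonal entries equal $1$.
The columns containing these entries are linearly independent, so $\kappa(\lambda)\leq r$ for all $\lambda$.
Since $\kappa(0)<r$, we have $\kappa(\lambda)<r$ for all but finitely many $\lambda$.

For $E\in M_{r,\rho}(F)$, set
\[
C_E=\begin{pmatrix} M & 0\\ E & 0\end{pmatrix}.
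\]
Then $\rk(C_E-\lambda A)<\rho$ if and only if $E-\lambda A_2$ is not injective on $\ker(M-\lambda A_1)$.
For fixed $\lambda$, the set of such $E$ is empty if $\kappa(\lambda)=0$, and has codimension $r-\kappa(\lambda)+1$ otherwise.
This codimension is always at least one, and it is at least two for all but finitely many $\lambda$.
The variety of pairs $(\lambda,E)$ with $\rk(C_E-\lambda A)<\rho$ therefore has dimension less than $r\rho$.
Hence there is $E$ such that $C'=C_E$ satisfies
\[
\ker(C'-\lambda A)=\ker A\quad\text{for all }\lambda\in F.
\]

For $\lambda=0$, this says that $C'$ has rank $\rho$, so it is similar to $C$ by Lemma~\ref{lma:Flanders}.
It also follows that $G(Av)=C'v$ defines a linear map $G\colon\im A\to F^n$ without eigenvectors.
Using Lemma~\ref{lma:Poles}, extend $G$ to a matrix with the same characteristic polynomial as $B^{-1}$.
Then $B'=G^{-1}$ is similar to $B$, and $A=B'C'$.
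\end{proof}

For matrices of small rank, no assumption on the eigenvalues is needed.

\begin{prp}
\label{prp:SmallRank}
Let $A,B,C\in M_n(F)$, and assume that the ranks of $B$ and $C$ lie between $\rk A$ and $n/3$.
Then $A=B'C'$ with $B'$ similar to $B$ and $C'$ similar to $C$.
\end{prp}
\begin{proof}
Let $\rho,b,c$ be the ranks of $A,B,C$.
Let $M_B\in M_b(F)$ and $M_C\in M_c(F)$ be obtained by reversing rank factorizations of $B$ and $C$, and let $A=PQ$ be a rank factorization.
Append columns to $P$ to get an injective $P_1\in M_{n,b}(F)$, and append rows to $Q$ to get a surjective $Q_2\in M_{c,n}(F)$.

Choose $P_2\in M_{n,c}(F)$ with $Q_2P_2=M_C$ such that the $b+c$ columns of $P_1$ and $P_2$ are linearly independent.
This can be done column by column, since each column of $P_2$ ranges over an affine subspace of dimension $n-c\geq b+c$.
Next, choose $Q_1\in M_{b,n}(F)$ with
\[
Q_1P_1=M_B,\qquad Q_1P_2=\begin{pmatrix}1_\rho&0\\0&0\end{pmatrix}.
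\]
These conditions prescribe $Q_1$ on a subspace of codimension $n-b-c\geq b$, so $Q_1$ can be taken to be surjective.
By Lemma~\ref{lma:Flanders}, the matrices $B'=P_1Q_1$ and $C'=P_2Q_2$ are similar to $B$ and $C$.
Their product is $PQ=A$.
\end{proof}

Theorem~\ref{thmB} is the case $k=1$ of the following result.

\begin{thm}
\label{thm:Reduction}
Let $k\geq 1$, and assume that each of $f$ and $g$ has a value in $M_k(F)$ of rank at most $k/12$.
Let $n\geq\max\{5q^4,24kq\}$.
Then every $A\in M_n(F)$ is the product of a value of $f$ and a value of $g$.
\end{thm}
\begin{proof}
Let $\rho=\rk A$.
By Theorem~\ref{thm:Invertible}, we may assume that $\rho<n$.

Case 1: $\rho\leq n/6$.
Write $n=tk+n'$ with $t\geq 0$ and $\rho+q\leq n'<\rho+q+k$.
Let $B$ be the direct sum of $t$ copies of the given value of $f$ and an invertible value of size~$n'$.
Then
\[
\rho\leq\rk B\leq \frac{n}{12}+\frac{n}{6}+q+k\leq\frac{n}{3}.
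\]
Construct a value $C$ of $g$ in the same way, and apply Proposition~\ref{prp:SmallRank}.

Case 2: $\rho>n/6$.
Put $r=n-\rho$.
Let $C_0$ be the given value of $g$, and let $\nu\geq 11k/12$ be the dimension of its kernel.
By Lemma~\ref{lma:Zero}, there is a singular value $C_1$ of $g$ of size $q+1$ with distinct eigenvalues.
Write $r=t\nu+r_0$ with $t\geq 0$ and $1\leq r_0\leq\nu$.
Then $tk\leq 12r/11\leq 10n/11$, and so
\[
n':=n-tk-r_0(q+1)\geq\frac{n}{11}-k(q+1)\geq q.
\]
By Lemma~\ref{lma:Distinct}, there is a value $C_2$ of $g$ of size $n'$ with distinct eigenvalues, none of which is an eigenvalue of $C_0$ or $C_1$.

Let $C$ be the direct sum of $t$ copies of $C_0$, $r_0$ copies of $C_1$, and $C_2$.
Its kernel has dimension $r$, and is not contained in $\im C$ because $r_0\geq 1$.
Every other eigenspace has dimension at most $t\cdot\rk C_0+r_0\leq r$.
Now apply Proposition~\ref{prp:LargeRank}, with $B$ any value of $f$ that has $n$ distinct nonzero eigenvalues.
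\end{proof}

\section{Polynomials without scalar zeros}
\label{sec:General}

In this final section, we verify the hypothesis of Theorem~\ref{thm:Reduction} for all polynomials in characteristic zero, and we deduce the main result; see Theorem~\ref{thm:Main}.

The statement that we need, Proposition~\ref{prp:LowRank}, was conjectured by Makar-Limanov (see \cite[Conjecture~6.1]{Vol24}), and we refer to \cite{YSY26} for earlier work on it.
Our proof first finds a zero of $f$ in a deformed algebra of Puiseux series, following the method of Makar-Limanov \cite{ML85} and Kolesnikov \cite{Kol00}, and then truncates it.

\medskip

Assume that $F$ has characteristic zero.
Let $K$ be a differentially closed extension of the field $F(\xi_1,\xi_2)$ with its commuting derivations $\partial_i=\partial/\partial\xi_i$.
This means that a finite system of differential equations and inequations over $K$ is solvable in $K$ whenever it is solvable in a differential extension field.
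Let $K\{z\}$ be the commutative polynomial ring in the symbols $\partial_1^i\partial_2^jz_l$, where $i,j\geq 0$ and $1\leq l\leq m$.
The \emph{multiplicity} of a nonzero $P\in K\{z\}$ at $c\in K^m$ is the least degree of a monomial in $P(c+z)$.

We use the Ritt--Kolchin theorem on the general solution \cite[Chapter~IV, Section~6]{Kol73}.
Fix a ranking of the symbols, and let $P_1$ be irreducible with highest symbol $y$.
The theorem provides a zero of $P_1$, in a differential extension field, at which an element of $K\{z\}$ involving no proper derivative of $y$ vanishes only if it is divisible by $P_1$.
Given a nonconstant $P$, apply this to an irreducible factor $P_1$ for which $y$ is as high as possible.
We get a zero of $P_1$ in $K^m$ at which $\partial P_1/\partial y$ and the other irreducible factors do not vanish.
Thus:
\begin{itemize}
\item[$(*)$] Every nonconstant $P\in K\{z\}$ has a zero in $K^m$ whose multiplicity is the exponent of one of the irreducible factors of $P$.
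\end{itemize}

Let $\mathcal P=\bigcup_{r\geq 1}K((t^{1/r}))$, with $\partial_1,\partial_2$ acting on coefficients.
Let $\mathcal S$ be the ring of Puiseux series in $t$ whose coefficients lie in $K\{z\}$ and have bounded degree.
For $\Phi\in\mathcal S$, we write $v(\Phi)$ for the least exponent of $t$, and $\Phi_j$ for the homogeneous part of degree $j$ in the symbols.
If $v(\Phi)\geq 0$, then $\overline\Phi$ denotes the coefficient of $t^0$.
The bound on the degrees allows us to substitute $a+t^\gamma z$ for $z$, for any $a\in\mathcal P^m$ and $\gamma\in\mathbb Q$.

\begin{lma}
\label{lma:Newton}
Every $\Phi\in\mathcal S$ with $\Phi\neq\Phi_0$ has a zero in $\mathcal P^m$.
\end{lma}
\begin{proof}
We say that $\Phi$ has \emph{type} $k\geq 1$ if $v(\Phi)=0$ and $\overline\Phi$ has multiplicity $k$ at $0$.
Whenever $\Phi\neq\Phi_0\neq 0$, we can perform the following step.
Set
\[
\gamma=\max_{j\geq 1}\frac{v(\Phi_0)-v(\Phi_j)}{j},\qquad \Psi(z)=t^{-v(\Phi_0)}\Phi(t^\gamma z).
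\]
Then $v(\Psi)=0$, and $\overline\Psi$ is nonconstant with nonzero constant term.
Choose a zero $c$ of $\overline\Psi$ as in $(*)$, say of multiplicity $k'$.
Then $\Phi'(z)=\Psi(c+z)$ has type $k'$, and a zero $a$ of $\Phi'$ gives the zero $t^\gamma(c+a)$ of $\Phi$.

It thus suffices to show, by induction on $k$, that a series $\Phi$ of type $k$ has a zero whose entries have positive valuation.
If at any stage $\Phi_0=0$, then $0$ is such a zero.
Otherwise, the step has $\gamma\geq v(\Phi_0)/k>0$.
It follows that $\overline\Psi$ has degree at most $k$, and that its part of degree $k$ is either zero or $\overline{\Phi_k}$.
In particular, $k'\leq k$.

If $k=1$, then $\gamma=v(\Phi_0)$, so the step introduces no new denominators.
Iterating it produces a series $t^{\gamma_1}c_1+t^{\gamma_1+\gamma_2}c_2+\ldots$ in $\mathcal P^m$, which is a zero of $\Phi$.

Let $k>1$.
Choose an iterated partial derivative $D$ of order $k-1$, with respect to the symbols, such that $D\overline{\Phi_k}\neq 0$.
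Then $D\Phi$ has type $1$, so it has a zero of positive valuation.
Translating by this zero does not change $\overline\Phi$, so we may assume that $(D\Phi)(0)=0$.
Now perform the step, and note that $(D\overline\Psi)(0)=0$.
Suppose that $k'=k$.
By $(*)$, we then have $\overline\Psi=(L+\beta)^k$ for a linear form $L$ and some $\beta\in K^\times$.
Hence $D\overline\Psi=\alpha(L+\beta)$ for some $\alpha\in K$, and $\alpha L=D\overline{\Phi_k}\neq 0$.
This contradicts $(D\overline\Psi)(0)=0$.
Therefore $k'<k$, and the induction hypothesis applies to $\Phi'$.
\end{proof}

\begin{prp}
\label{prp:LowRank}
Assume that $F$ has characteristic zero, and let $\varepsilon>0$.
Then there is $k\geq 1$ such that $f$ has a value in $M_k(F)$ of rank at most $\varepsilon k$.
\end{prp}
\begin{proof}
The usual composition formula for symbols of differential operators,
\begin{equation}
\label{eq:Star}
a*b=\sum_{j\geq 0}\frac{t^j}{j!}\,\partial_1^j(a)\,\partial_2^j(b),
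\end{equation}
makes $\mathcal P$ an associative $F$-algebra in which all powers of $t$ are central.
The evaluation of $f$ in this algebra is given by a series $\Phi\in\mathcal S$ with $\Phi_0=f(0)$.
The elements $t^{-1}\xi_1$ and $\xi_2$ generate a copy of the Weyl algebra, which satisfies no polynomial identity.
Hence $\Phi\neq\Phi_0$, and Lemma~\ref{lma:Newton} gives a zero of $f$ in $(\mathcal P,*)$.
Write it as $\tau^{-e}b$, with $\tau=t^{1/r}$, $e\geq 0$ and $b\in K[[\tau]]^m$.
If $f^{(j)}$ denotes the homogeneous part of $f$ of degree $j$, then
\begin{equation}
\label{eq:Cleared}
\sum_{j=0}^d\tau^{e(d-j)}f^{(j)}(b)=0.
\end{equation}

Make $R=K[[u_1,u_2,\tau]]$ into a $K$-algebra by \eqref{eq:Star}, with $\partial/\partial u_i$ in place of $\partial_i$.
The Taylor map $c\mapsto\sum_{i,j}\partial_1^i\partial_2^j(c)u_1^iu_2^j/(i!\,j!)$, applied to coefficients, is a homomorphism of $F$-algebras $(K[[\tau]],*)\to R$.
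We may therefore read \eqref{eq:Cleared} in $R$.
Give $u_1$ and $u_2$ weight one, and give $\tau$ weight two.
The series all of whose terms have weight at least $s$ form an ideal $I_s$ of $R$.
The dimension $k$ of $R/I_s$ over $K$ is asymptotic to $s^3/12$.

Let $T$ and $B_i$ be the operators of left multiplication by $\tau$ and $b_i$ on $R/I_s$.
Then $T$ commutes with each $B_i$, and the cokernel of $T$ has dimension $s(s+1)/2$.
Write $\approx$ for equality up to an operator of rank $O(s^2)$, as $s\to\infty$.
Choose $S$ with $TST=T$.
Then $ST\approx 1\approx TS$, and
\[
SB_i\approx SB_iTS=STB_iS\approx B_iS.
\]
For $X_i=S^eB_i$, equation \eqref{eq:Cleared} now gives
\[
f(X)\approx S^{ed}\sum_{j=0}^dT^{e(d-j)}f^{(j)}(B)=0.
\]
For large $s$, we get $X\in M_k(K)^m$ with $\rk f(X)\leq\varepsilon k$.
This inequality is a system of polynomial equations over $F$ in the entries of $X$.
By the Nullstellensatz, it also has a solution over $F$.
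\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:Main}
For every $d\geq 1$ there is a number $N$ with the following property.
Let $F$ be an algebraically closed field whose characteristic is zero or larger than $N$, let $f$ and $g$ be nonconstant polynomials over $F$ of degree at most $d$, and let $n\geq N$.
Then every matrix in $M_n(F)$ is the product of a value of $f$ and a value of $g$.
\end{thm}
\begin{proof}
In each polynomial, choose a nonconstant monomial and set all variables that do not occur in it equal to zero.
This only shrinks the set of values, so we may assume that $m=d$.

We claim that there is $j$ such that, over every algebraically closed field of characteristic zero or larger than $j$, every nonconstant polynomial of degree at most $d$ in $d$ variables has a value of size $j!$ and rank at most $j!/12$.
Otherwise, choose a counterexample $f_j$ over a field $F_j$ for each $j$.
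A nonprincipal ultraproduct of the $F_j$ is algebraically closed of characteristic zero, and the $f_j$ define a nonconstant polynomial over it.
By Proposition~\ref{prp:LowRank}, this polynomial has a value of some size $k$ and of rank at most $k/12$.
By {\L}o\'s's theorem, so does $f_j$ for some $j\geq k$.
The direct sum of $j!/k$ copies of that value contradicts the choice of $f_j$.

The result now follows from Theorem~\ref{thm:Reduction}, with $N=\max\{5q^4,\,24q\cdot j!\}$.
\end{proof}

\begin{exa}
\label{exa:Sharp}
One factor does not suffice, since all values of $[x_1,x_2]$ have trace zero.
Over $\mathbb R$ the theorem fails for $f=g=x_1^2$, since a product of squares has nonnegative determinant.

The lower bound on $n$ cannot be replaced by the assumption that the polynomials are not central on $M_n(F)$, even if more factors are allowed.
Given $n\geq 2$, let $c(y_1,\ldots,y_{n^2},z)$ be a multilinear central polynomial for $M_n(F)$ that is not an identity and is alternating in the $y_i$, where $z$ stands for further variables; see \cite[Section~1.4]{Row80}.
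On $M_n(F)$ we have
\[
c(xy_1,\ldots,xy_{n^2},z)\,x=\det(x)^n\,c(y_1,\ldots,y_{n^2},z)\,x.
\]
The values of the polynomial on the left are therefore zero and the invertible matrices.
No nonzero singular matrix is a product of such values.
\end{exa}

We have not tried to optimize the bounds on $n$, and the proof of Theorem~\ref{thm:Main} gives no explicit value of $N$.

\begin{qst}
Can $N$ in Theorem~\ref{thm:Main} be taken to be linear in $d$?
\end{qst}

\end{document}
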